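# The sharp Bennett inequality for multiple empirical integrals and degenerate U-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Major bounded the tail of a $k$-fold integral with respect to a normalized empirical measure in terms of the $L^\infty$ and $L^2$ norms of the kernel. We determine the best possible bound of this kind. First, we find the order of the optimal exponent throughout the nontrivial range of parameters. It exceeds the Arcones–Giné–Major exponent by an unbounded logarithmic factor, with power $2/(k+1)$ in the main regime. Second, we prove a non-asymptotic inequality with an explicit rate function whose leading constant is optimal in the Gaussian regime, in the Poissonian regime, and in the transition between them. Third, we identify the optimal exponent at speed $n$.

## 1. Introduction

### 1.1 Setting

Fix $k\ge2$ and let $n\ge k$. The constants $c,C>0$, and those implicit in $\asymp$, depend only on $k$. Let $\xi_1,\dots,\xi_n$ be i.i.d. with law $\mu$ and empirical measure $\mu_n$. In the notation of Major [11], we study
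$$Z=k!\,J_{n,k}(f)=n^{k/2}\int' f\,d(\mu_n-\mu)^{\otimes k},$$
where the prime means that the diagonals are omitted. Symmetrizing $f$ does not change $Z$ or increase the norms of $f$, so we may take $f$ symmetric.

Let $S_j(g)$ be the sum of $g(\xi_{i_1},\dots,\xi_{i_j})$ over ordered tuples of distinct indices, with $S_0(g)=g$. Let $f_j$ be $f$ with $k-j$ variables integrated out. Then
$$Z=n^{k/2}\sum_{j=0}^k\binom kj(-1)^{k-j}n^{-j}S_j(f_j).\tag{1}$$
We take (1) as the definition, so $\mu$ may have atoms. A kernel is *canonical* if its integral in each variable vanishes. For canonical $f$, $Z=n^{-k/2}S_k(f)$ is a normalized degenerate U-statistic.

For $0<\sigma\le1$ and $x>0$ define
$$\mathsf P(n,\sigma,x)=\sup\big\{P(|Z|>x):\ \|f\|_\infty\le1,\ \|f\|_2\le\sigma\big\},$$
where the supremum also runs over $\mu$. By (1), $|Z|\le2^kn^{k/2}$. Throughout,
$$\lambda=n\sigma^2,\qquad t=\frac{x}{n^{k/2}\sigma^{k+1}},\qquad L=\log(1+t^{1/k}),\qquad w=\sqrt n\,xL .$$
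Thus $x=\sigma\lambda^{k/2}t$ and $w=\lambda^{(k+1)/2}tL$.

### 1.2 Previous results

The main theorem of [11] states that
$$\mathsf P(n,\sigma,x)\le C\exp\Big(-c\min\big\{(x/\sigma)^{2/k},\,(nx^2)^{1/(k+1)}\big\}\Big).\tag{2}$$
For canonical kernels this is due to Arcones and Giné [3]. The two terms in the minimum cross at $t=1$.

For canonical kernels and $t\le1$, Major [13] later proved
$$P(|Z|>x)\le C\exp\Big(-\frac{(x/\sigma)^{2/k}}{2(1+Ct^{1/k})}\Big).\tag{3}$$
This has the optimal constant in the limit $t\to0$. For $k=2$ and large $t$ he gave examples with tail at least $\exp(-C(nx^2)^{1/3}\log t)$; see [13, Section 1]. That leaves a gap of a factor $\log t$ in the exponent.

Giné, Latała and Zinn [8], Adamczak [1], and, for Poisson integrals, Adamczak and Kutek [2] proved tail bounds in terms of finer norms of the kernel. In the worst case over our class of kernels, these give the exponent in (2). It is observed in [8] that, for $k=2$, the second term in (2) corresponds up to logarithms to the product of a normal and a Poisson variable. Our examples build on this observation.

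Bonnet and Gusakova [4] obtained a logarithmic gain for Poisson U-statistics. For general bounded kernels it takes effect only at deviations corresponding to $x\gtrsim n^{k/2}$.

### 1.3 New results

**Theorem 1 (optimal order).** *For $x\ge\sigma$ put*
$$\Lambda=\log\frac x\sigma+w^{2/(k+1)}+\frac{w}{n^{(k-1)/2}} .$$
*Then $\mathsf P(n,\sigma,x)\le Ce^{-c\Lambda}$. If also $x\le cn^{k/2}$, then $\mathsf P(n,\sigma,x)\ge ce^{-C\Lambda}$, and this lower bound is achieved by a canonical kernel.*

Since $L\ge(\log2)\min(1,t^{1/k})$, Theorem 1 implies (2). For $t\ge2$, its middle term is of order
$$(nx^2)^{1/(k+1)}(\log t)^{2/(k+1)} .$$
For $k=2$, the correct power $2/3$ of the logarithm thus lies strictly between those in the earlier upper and lower bounds.

To state the optimal constant, let $h(u)=(1+u)\log(1+u)-u$ be Bennett's function. For $y,u\ge0$ and $0\le\theta\le1$ put
$$F(y,\theta,u)=y^{k-1}\big(\sqrt{1-\theta}\,y+\theta u\big),\qquad K(y,\theta,u)=\frac{y^2}2+\frac\theta k\,h(u),$$
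and define
$$\psi_k(t)=\inf\{K(y,\theta,u):F(y,\theta,u)\ge t\}.$$
Lemma 4 below gives $\psi_k$ in closed parametric form and shows that
$$\psi_k(t)\sim\tfrac12t^{2/k}\quad(t\to0),\qquad 
\psi_k(t)\sim\Big(\frac{k+1}{2k-2}\Big)^{\frac{k-1}{k+1}}\Big(\frac{t\log t}k\Big)^{\frac2{k+1}}\quad(t\to\infty).\tag{4}$$

**Theorem 2 (sharp Bennett inequality).** *Let $R=n\sigma^2\psi_k(t)$ and $\kappa=1/(36(k+1))$.*

*(a) For all $n,\sigma,x$,*
$$\mathsf P(n,\sigma,x)\le\exp\Big(-R+C\sqrt R+CR\,(R/n)^\kappa\Big).$$

*(b) Along every sequence of parameters with $R/\log(2+t)\to\infty$ and $R/n\to0$,*
$$-\log\mathsf P(n,\sigma,x)\sim R .$$
*This remains true if the supremum is restricted to canonical kernels.*

For example, if $t$ is fixed, $\sigma\to0$ and $n\sigma^2\to\infty$, the optimal exponent is $(1+o(1))\,n\sigma^2\psi_k(t)$. The results in Section 1.2 identify this constant only as $t\to0$.

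For exponents of order $n$ the answer is an entropy minimization. Let $H$ denote relative entropy, and put
$$I_f(b)=\inf\Big\{H(\nu|\mu):\Big|\int f\,d(\nu-\mu)^{\otimes k}\Big|>b\Big\}.$$
Let $I_\sigma(b)$ be the infimum of $I_f(b)$ over all $\mu$ and $f$ with $\|f\|_\infty\le1$ and $\|f\|_2\le\sigma$.

**Theorem 3 (speed $n$).** *If $\|f\|_\infty\le1$, $0<\varepsilon<\min(1,b)$ and $n\ge C\varepsilon^{-3}$, then*
$$\tfrac14e^{-(1+\varepsilon)nI_f(b+\varepsilon)}\le P(|Z|>bn^{k/2})\le2e^{-\min\{(1-\varepsilon)nI_f(b-\varepsilon),\ c\varepsilon^4n^2\}} .$$
*Hence, for fixed $\sigma$, we have $-\frac1n\log\mathsf P(n,\sigma,bn^{k/2})\to I_\sigma(b)$ at every $b$ where the monotone function $I_\sigma$ is finite and continuous.*

For a single fixed kernel the large deviation principle is known; see [5]. The point of Theorem 3 is its uniformity in $f$ and $\mu$. Outside the regimes of Theorems 2 and 3, we claim only the order given by Theorem 1.

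**Method.** As in [11, 13], we expand moments over diagrams. We estimate each diagram by an iterated Hölder inequality in the spirit of Finner [6]. This leads to the expression in Latała's moment formula for i.i.d. sums [9]. For the sharp constant we separate a small set of points at which the sections of the kernel are large. This set is analogous to the hub in upper tail problems for random graphs [10].

## 2. The rate function

For $z>0$ define
$$u=e^z-1,\qquad v=\frac{2(u-z)}z,\qquad \theta=\frac{kv(v-z)}{kv(v-z)+(k-1)zu},$$
$$y=v\sqrt{1-\theta},\qquad s=(1-\theta)v+\theta u,\qquad\gamma=\frac{zs}k .$$
Since $v>z$, we have $0<\theta<1$.

**Lemma 4.** *Every $t>0$ equals $F(y,\theta,u)=y^{k-1}s$ for some $z>0$. For such $z$,*
$$\psi_k(t)=K(y,\theta,u),\qquad \sup Fe^{-K/\gamma}=te^{-\psi_k(t)/\gamma},\qquad \frac\gamma2\le\frac{y^2}2\le\psi_k(t)\le k\gamma .$$
*Moreover, (4) holds and $R\asymp w^{2/(k+1)}$.*

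*Proof.* The definition of $\theta$ is equivalent to
$$y^2=z\Big((1-\theta)v+\frac{k-1}k\theta u\Big).\tag{5}$$
Keep $\gamma$ fixed and use the coordinates $(Y,\theta,U)=(y^2,\theta,\theta u)$. In the interior of the domain,
$$\gamma\log F-K=\frac{\gamma(k-1)}2\log Y+\gamma\log\big(\sqrt{(1-\theta)Y}+U\big)-\frac Y2-\frac\theta kh(U/\theta).$$
This function is concave, because the geometric mean is concave and $\theta h(U/\theta)$ is jointly convex. At our point, its derivatives in $U$, $\theta$ and $Y$ are
$$\frac\gamma s-\frac zk,\qquad-\frac{\gamma v}{2s}+\frac{u-z}k,\qquad\frac1{2y^2}\Big((k-1)\gamma+\frac{\gamma(1-\theta)v}s-y^2\Big).$$
All three vanish, the last by (5). So our point maximizes $F^\gamma e^{-K}$ in the interior, and by continuity on the whole domain. This proves the two identities.

By (5), $(k-1)\gamma\le y^2\le k\gamma$. Also $\theta h(u)/k\le\theta zu/k\le\gamma$. These give the stated inequalities.

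As $z\to0$, we have $u\sim v\sim y\sim z$ and $\theta\to0$. Hence $F\sim z^k$ and $K\sim z^2/2$.

As $z\to\infty$, we have $\theta\to1$ and $v=o(u)$. So $s\sim u$, and $y^2\sim\frac{k-1}kzu$ by (5). Hence
$$K\sim\frac{k+1}{2k}zu,\qquad zF\sim\Big(\frac{k-1}k\Big)^{\frac{k-1}2}(zu)^{\frac{k+1}2},\qquad\log F\sim\frac{k+1}2z .$$
By continuity every $t>0$ occurs, and eliminating $z$ gives (4). Finally, the ratio $\psi_k(t)/(tL)^{2/(k+1)}$ is a positive continuous function of $z$ with finite positive limits at $0$ and $\infty$. So $R\asymp w^{2/(k+1)}$. ∎

## 3. Diagrams

In Sections 3–5, $\|f\|_\infty\le1$ and $\|f\|_2\le\sigma$. Let $P_i$ denote integration in the $i$-th variable, and put
$$g_j=\prod_{i\le j}(I-P_i)f_j,\qquad W_j=n^{-j/2}S_j(g_j).$$
Each $g_j$ is symmetric and canonical, with $\|g_j\|_\infty\le2^k$ and $\|g_j\|_2\le\sigma$. Write $(n)_j=n(n-1)\cdots(n-j+1)$.

The following decomposition is known [12, Theorem 3.2]. We include a short proof.

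**Lemma 5.** *$Z=W_k+\sum_{j<k}c_jW_j$, where $|c_j|\le C$.*

*Proof.* Hoeffding's decomposition gives $S_m(f_m)=\sum_j\binom mj(n-j)_{m-j}S_j(g_j)$. Insert this in (1). With $q=k-j$, the coefficient of $W_j$ is
$$\binom kjn^{q/2}\sum_{i=0}^q\binom qi(-1)^{q-i}\frac{(n-j)_i}{n^i}=\binom kjn^{q/2}\,q!\,[\zeta^q]\,e^{-\zeta}(1+\zeta/n)^{n-j},$$
where $[\zeta^q]$ extracts the coefficient of $\zeta^q$. On the circle $|\zeta|=\sqrt n/2$, the function $e^{-\zeta}(1+\zeta/n)^{n-j}$ has modulus at most $2^je^{1/4}$. Cauchy's estimate completes the proof. ∎

**Expansion.** Let $p\ge2$ be even and $1\le j\le k$. Arrange $jp$ *positions* in $p$ *rows* of length $j$. A *diagram* $\pi$ is a partition of the positions into blocks of size at least two, each meeting every row at most once. The *degree* $d_i$ of a position $i$ is the size of its block. Thus $\sum_i1/d_i=|\pi|$.

Attach a variable to each block, and let $x_\rho$ be the tuple of variables in row $\rho$. Expand $S_j(g_j)^p$ and group the terms according to which indices coincide. Terms in which some index occurs only once have mean zero. Therefore
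$$ES_j(g_j)^p=\sum_\pi(n)_{|\pi|}\int\prod_\rho g_j(x_\rho)\,d\mu^{|\pi|}.\tag{6}$$
In particular $EW_j^2\le j!\,\sigma^2$, and hence $EZ^2\le C\sigma^2$.

**Hölder's inequality.** Order the blocks of $\pi$ by nondecreasing size. For a function $G_\rho$ of the variables in row $\rho$, define $\|G_\rho\|_\pi$ by taking the $L^{d_i}(\mu)$ norm in the variable of each position $i$, successively in that order. For nonnegative functions,
$$\int\prod_\rho G_\rho(x_\rho)\,d\mu^{|\pi|}\le\prod_\rho\|G_\rho\|_\pi .\tag{7}$$
To see this, integrate out the block variables in order. Exactly $|B|$ factors involve the variable of a block $B$, and Hölder's inequality replaces each of them by its $L^{|B|}$ norm in that variable.

Suppose that $0\le G_\rho\le|g_j|$, and let $d$ be the largest degree in row $\rho$. Then
$$\|G_\rho\|_\pi\le\|G_\rho\|_d\le2^k\sigma^{2/d}.\tag{8}$$
If all the other degrees in the row equal $2$, then also
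$$\|G_\rho\|_\pi\le m^{1-2/d}\|G_\rho\|_2^{2/d},\tag{9}$$
where $m$ bounds the $L^2$ norms of the sections of $G_\rho$ obtained by fixing the last variable. Both bounds follow from $\|\phi\|_d\le\|\phi\|_\infty^{1-2/d}\|\phi\|_2^{2/d}$.

**Counting.** Split a finite set into classes of sizes $N_1,N_2,\dots$. Consider its partitions without singletons in which each block receives a colour $\chi$ from a finite set. Give an element of class $l$ the weight $q_l^\chi(d)\ge0$ if its block has size $d$ and colour $\chi$. The weight of a coloured partition is the product of the weights of the elements.

By the exponential formula, the total weight is $\prod_lN_l!$ times the coefficient of $\prod_la_l^{N_l}$ in the exponential below. All its coefficients are nonnegative, so
$$\text{total weight}\le\prod_l\frac{N_l!}{a_l^{N_l}}\cdot\exp\Big(\sum_\chi\sum_{d\ge2}\frac1{d!}\Big(\sum_la_lq_l^\chi(d)\Big)^d\Big)\tag{10}$$
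for all $a_l>0$. When $N_l=0$ we may also take $a_l=0$, with $0^0=1$. We shall use (10) together with
$$\sum_{d\ge2}\frac1{d!}\Big(\frac d{2e}\Big)^d\le\sum_{d\ge2}2^{-d}=\frac12 .\tag{11}$$

## 4. The upper bound in Theorem 1

For real $p>0$ put
$$\ell(p)=\log\big(1+\sqrt{p/\lambda}\big),\qquad M(p)=\frac{p\,(p\wedge n)^{(k-1)/2}}{\sqrt n\,\ell(p)} .$$
For $d\ge2$ and $a>0$ we have $\frac2d\log(1+a)\le\log(1+a^{2/d})\le a^{2/d}$. Taking $a=\sqrt{p/\lambda}$ gives
$$\frac1d\Big(\frac\lambda p\Big)^{1/d}\le\frac1{\ell(p)} .\tag{12}$$

**Proposition 6.** *For even $p\ge2$ and $0\le j\le k$,*
$$\|W_j\|_p\le C(p\wedge n)^{-(k-j)/2}M(p).$$
*Consequently $\|Z\|_p\le CM(p)$.*

*Proof.* For $j=0$, use $|W_0|\le\sigma$ and $\ell(p)\le\sqrt{p/\lambda}$.

Let $j\ge1$. Only diagrams with $|\pi|\le n$ contribute to (6). Write
$$(n)_{|\pi|}\le n^{|\pi|}=\omega(\pi)\prod_i\frac p{d_i}\Big(\frac np\Big)^{1/d_i},\qquad\omega(\pi)=\prod_id_i\,p^{1/d_i-1}.$$
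Apply (10) with one class, one colour, weight $dp^{1/d}$ and $a_1=1/(2e)$. By (11),
$$\sum_\pi\omega(\pi)\le p^{-jp}(jp)!\,(2e)^{jp}e^{p/2}\le C^p .$$

In each row choose one position of largest degree $d$. Multiply its factor $\frac pd(n/p)^{1/d}$ by the bound (8) for that row. By (12), the result is at most $2^kp/\ell(p)$.

There remain $(j-1)p$ positions. If $p\le n$, each of their factors is at most $\sqrt{np}$. If $p>n$, the factor of position $i$ is at most $p/d_i$, and these numbers have sum at most $p|\pi|\le pn$. By the arithmetic–geometric mean inequality, their product is then at most $n^{(j-1)p}$.

In both cases (6) and (7) give
$$\|S_j(g_j)\|_p\le C\frac p{\ell(p)}\big(n(p\wedge n)\big)^{(j-1)/2}.$$
This is the first claim. The second follows from Lemma 5. ∎

Now put
$$\bar p=\max\{w^{2/(k+1)},\,wn^{-(k-1)/2}\}.$$
Then $\bar p(\bar p\wedge n)^{(k-1)/2}=w$, so $M(\bar p)=xL/\ell(\bar p)$. Moreover
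$$\ell(\bar p)\ge\log\big(1+(tL)^{1/(k+1)}\big)\ge cL,$$
because the ratio of the middle expression to $L$ is positive and continuous in $t$, with limits $1$ at $0$ and $k/(k+1)$ at $\infty$. Hence $M(\bar p)\le Cx$.

The function $M(p)/\sqrt p$ is nondecreasing, and $M(p)/p^{(k+1)/2}$ is nonincreasing. Therefore, for all $x,a>0$,
$$M(a\bar p)\le Cx\max\{a^{1/2},a^{(k+1)/2}\}.\tag{13}$$

Choose $c$ so small that $\|Z\|_p\le x/e$ for all even $p\in[2,c\bar p]$. Markov's inequality with the largest such $p$ gives $P(|Z|>x)\le e^{2-c\bar p}$. This bound is trivial if there is no such $p$. Chebyshev's inequality gives $P(|Z|>x)\le C\sigma^2/x^2$. The geometric mean of these two bounds is at most $Ce^{-c\Lambda}$. ∎

## 5. The upper bound in Theorem 2

Put
$$\mathcal M(p)=\sigma\lambda^{k/2}\sup Fe^{-\lambda K/p}.$$
This is nondecreasing in $p$.

**Proposition 7.** *Let $p$ be even, $2\le p\le n$, and $\Delta=p^{-1/2}+(p/n)^\kappa$. Then*
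$$\|Z\|_p\le(1+C\Delta)\,\mathcal M(p)+C\Delta\,M(p).$$

*Proof.* By Lemma 5 and Proposition 6, $\|Z-W_k\|_p\le Cp^{-1/2}M(p)$. So it suffices to bound $\|W_k\|_p$. Write $g=g_k$ and $r=p/n\le1$.

**Step 1: colouring the blocks.** Let $\varphi(x_1)=\|g(x_1,\cdot)\|_2$. The section $g(x_1,\cdot)$ is an orthogonal projection of $f(x_1,\cdot)-P_1f$, so $\varphi\le1+\sigma$. Define
$$A=\emptyset\quad\text{if }\sigma\ge r^{1/4},\qquad A=\{\varphi>\sigma^{1/3}\}\quad\text{if }\sigma<r^{1/4}.$$
By Chebyshev's inequality, $\mu(A)\le\sigma^{4/3}$.

Let $\sigma_0$ and $\sigma_1$ be the $L^2$ norms of $g$ restricted to $(A^c)^k$ and to $A\times(A^c)^{k-1}$ respectively. By symmetry, $\sigma_0^2+k\sigma_1^2\le\sigma^2$. With $\theta=k\sigma_1^2/\sigma^2\in[0,1]$, this gives
$$\sigma_0\le\sigma\sqrt{1-\theta},\qquad\lambda_1:=n\sigma_1^2=\lambda\theta/k .$$

In (6), split the range of each block variable into $A$ and $A^c$, and call the block *red* or *white* accordingly. If $A=\emptyset$, use only white blocks. Positions inherit the colour of their block. Let $G_\rho$ be $|g|$ restricted to the product set prescribed by the colours in row $\rho$. By (6) and (7),
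$$EW_k^p\le\sum_{\text{coloured }\pi}\ \prod_\rho V_\rho,\qquad V_\rho=\|G_\rho\|_\pi\prod_{i\in\rho}n^{1/d_i-1/2}.\tag{14}$$

**Step 2: three types of row.**

* A row is *Gaussian* if all its positions are white and have degree $2$. Then $V_\rho=\sigma_0$.
* A row is *Poissonian* if one position is red, of any degree $d$, and the others are white of degree $2$. Such rows occur only when $\sigma<r^{1/4}$. By (9), $V_\rho\le(1+r^{1/4})n^{-1/2}\lambda_1^{1/d}$.
* Every other row is *bad*.

We claim that every bad row satisfies
$$V_\rho\le Cr^{1/36}M(p)\,p^{-k}\prod_{i\in\rho}d_i\,p^{1/d_i}.\tag{15}$$
Put $b_d=r^{1/2-1/d}/d\le1$ and $\beta=\sqrt r/\ell(p)$. Then $M(p)=p^{k/2}\beta$ and $n^{1/d-1/2}=b_d\,d\,p^{1/d-1/2}$. So (15) is equivalent to
$$\|G_\rho\|_\pi\prod_{i\in\rho}b_{d_i}\le Cr^{1/36}\beta .\tag{16}$$
We have $\sigma\le\beta$, and (12) says that $b_d\sigma^{2/d}\le\beta$ for all $d\ge2$. From now on let $d$ be the largest degree in the row.

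Suppose first that $\sigma\ge r^{1/4}$. A bad row then has $d\ge3$. By (8), the left side of (16) is at most
$$2^k\sigma(r/\sigma^2)^{1/2-1/d}\le2^kr^{1/12}\beta .$$

Suppose now that $\sigma<r^{1/4}$. There are three cases.

1. *At least two positions have degree at least $3$.* Use (8) and $b_d\sigma^{2/d}\le\beta$. A second position of degree at least $3$ has $b_{d_i}\le r^{1/6}$. So the left side of (16) is at most $2^kr^{1/6}\beta$.

2. *Exactly one position has degree at least $3$.* Consider the sections of $G_\rho$ with that variable fixed. If the position is white, their norms are at most $\sigma^{1/3}$. If it is red, then some other position is also red, since the row is bad. The norms are then at most $2^k\mu(A)^{1/2}\le2^k\sigma^{1/3}$. In both cases (9) gives $\|G_\rho\|_\pi\le2^k\sigma^{1/9}\sigma^{2/d}$. So the left side of (16) is at most $2^kr^{1/36}\beta$.

3. *All degrees equal $2$.* At least two positions are red, so $\|G_\rho\|_\pi\le2^k\mu(A)\le2^k\sigma^{4/3}\le2^kr^{1/12}\beta$.

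This proves (15).

**Step 3: summing over diagrams.** Consider the part of (14) with $p_1$ Gaussian, $p_2$ Poissonian and $p_3$ bad rows. If $\lambda_1=0$, we may assume $p_2=0$. Divide the positions into three classes.

| Class | Positions | Size | Weight at degree $d$ |
|---|---|---|---|
| 1 | white, in a row that is not bad | $N_1=kp_1+(k-1)p_2$ | $\mathbf 1_{d=2}$ if white, $0$ if red |
| 2 | red, in a Poissonian row | $N_2=p_2$ | $\lambda_1^{1/d}$ if red, $0$ if white |
| 3 | in a bad row | $N_3=kp_3$ | $dp^{1/d}$ in either colour |

There are $\binom p{p_1,p_2,p_3}k^{p_2}$ possible assignments of the positions to classes. Fix one. By Step 2, $\prod_\rho V_\rho$ is at most the product of the weights in the table, multiplied by
$$\sigma_0^{p_1}\big((1+r^{1/4})n^{-1/2}\big)^{p_2}\big(Cr^{1/36}M(p)p^{-k}\big)^{p_3}.\tag{17}$$

Let $\eta=r^\kappa/2$. Apply (10) with
$$a_1=(1-\eta)\alpha,\qquad a_2=(1-\eta)z,\qquad a_3=\eta/(2e),$$
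where $\alpha,z\ge0$ are chosen below. By convexity, $((1-\eta)a+\eta a')^d\le a^d+\eta (a')^d$ for $a,a'\ge0$. Together with (11), this bounds the exponent in (10) by
$$\alpha^2/2+\lambda_1(e^z-1-z)+\eta p .$$
The total weight is therefore at most
$$(1-\eta)^{-kp}e^{\eta p}\cdot\frac{N_1!\,e^{\alpha^2/2}}{\alpha^{N_1}}\cdot\frac{N_2!\,e^{\lambda_1(e^z-1-z)}}{z^{N_2}}\cdot\Big(\frac{2ekp}\eta\Big)^{kp_3}.\tag{18}$$

Choose $\alpha=\sqrt{N_1}$. Choose $z$ so that $\lambda_1z(e^z-1)=N_2$, with $z=0$ if $N_2=0$. Put $y=\alpha/\sqrt\lambda$ and $u=e^z-1$, so that $h(u)=zu-(e^z-1-z)$. Since $N!\le Cp\,(N/e)^N$ for $0\le N\le kp$, the two middle factors in (18) are at most
$$Cp\,(\sqrt\lambda\,y)^{N_1}e^{-\lambda y^2/2}\qquad\text{and}\qquad Cp\,(\lambda_1u)^{N_2}e^{-\lambda_1h(u)} .$$

Now multiply (17), (18) and the number of assignments. Use $kn^{-1/2}\lambda_1=\sigma\sqrt\lambda\,\theta$ and $r^{1/36}\eta^{-k}=2^kr^\kappa$. The part of (14) under consideration is at most
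$$Cp^2(1+Cr^\kappa)^p\binom p{p_1,p_2,p_3}X_1^{p_1}X_2^{p_2}X_3^{p_3}\,e^{-\lambda K(y,\theta,u)},$$
where
$$X_1=\sigma\lambda^{k/2}\sqrt{1-\theta}\,y^k,\qquad X_2=\sigma\lambda^{k/2}\theta uy^{k-1},\qquad X_3=Cr^\kappa M(p).$$
The multinomial term is at most $(X_1+X_2+X_3)^p$, and $X_1+X_2=\sigma\lambda^{k/2}F(y,\theta,u)$. There are at most $(p+1)^2$ triples $(p_1,p_2,p_3)$. Hence
$$EW_k^p\le Cp^4(1+Cr^\kappa)^p\big(\mathcal M(p)+Cr^\kappa M(p)\big)^p .$$
Taking $p$-th roots proves the proposition, since $(Cp^4)^{1/p}=1+O(p^{-1/2})$. ∎

**Proof of Theorem 2(a).** For large $C$ the claim is trivial if $R\le2k$ or $R\ge n/2$. Assume otherwise.

Let $\gamma$ correspond to $t$ as in Lemma 4, and put $p_*=\lambda\gamma$. Then
$$2\le R/k\le p_*\le2R\le n,\qquad\mathcal M(p_*)=xe^{-R/p_*}\ge e^{-k}x .$$
Let $p$ be the largest even integer not exceeding $p_*$. By Lemma 4, $p\le2R\le C\bar p$, so (13) gives $M(p)\le Cx$. Proposition 7 now yields
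$$\|Z\|_p\le(1+C\Delta)\,xe^{-R/p_*}.$$
By Markov's inequality,
$$P(|Z|>x)\le\exp\big(Cp\Delta-Rp/p_*\big)\le\exp\big(-R+2k+Cp\Delta\big).$$
Finally, $2k+Cp\Delta\le C\sqrt R+CR(R/n)^\kappa$ after enlarging $C$. ∎

## 6. Lower bounds

In this section $\mu$ is Lebesgue measure on $[0,1]$. A *sign function on a set* equals $1$ on half of the set, $-1$ on the other half, and $0$ elsewhere.

### 6.1 Proof of Theorem 2(b)

By part (a), only the lower bound on the probability remains. Passing to subsequences, we may assume that either $t\to0$ or $t\ge t_0>0$. Constants in this subsection may depend on $t_0$.

* If $t\to0$, take $(y,\theta,u)=(t^{1/k},0,0)$.
* If $t\ge t_0$, take the optimizer from Lemma 4. The asymptotics in its proof show that $z$, $\theta$ and $\psi_k(t)$ are bounded away from $0$, that $1+u\le Ch(u)$, and that $z\le C\log(2+t)$. In particular $\sigma^2=R/(n\psi_k(t))\to0$.

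In both cases $F(y,\theta,u)=t$, $\lambda K(y,\theta,u)\sim R$ and $\lambda y^2\asymp R$.

Let $A$ have measure $a=\theta\sigma^2/k$, and let $\epsilon$ be a sign function on $A^c$. Define
$$f=\sigma\sqrt{1-\theta}\,\prod_{i=1}^k\epsilon(x_i)+\sum_{j=1}^k\big(\mathbf 1_A(x_j)-a\big)\prod_{i\ne j}\epsilon(x_i).$$
This kernel is canonical. Its $k+1$ summands are orthogonal, so $\|f\|_2^2\le\sigma^2(1-\theta)+ka=\sigma^2$. According as none, one, or at least two of its arguments lie in $A$, its modulus is at most $\sigma+\theta\sigma^2$, $1$, or $0$. Hence $\|f\|_\infty\le1$ eventually.

Let $N_A$ be the number of sample points in $A$. Put $G=\sum_i\epsilon(\xi_i)$ and $T_j=S_j(\epsilon^{\otimes j})$. Direct counting gives
$$n^{k/2}Z=\sigma\sqrt{1-\theta}\,T_k+kT_{k-1}\big(N_A-a(n-k+1)\big),$$
$$T_{j+1}=GT_j-j(n-N_A-j+1)T_{j-1}.$$

Fix $\delta>0$, put $m=\lceil na(1+u)\rceil$, and consider the event
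$$\mathcal E=\{N_A=m,\ G\ge(1+\delta)y\sqrt{n\lambda}\}.$$
On $\mathcal E$ we have $G^2/n\ge cR\to\infty$. The recursion therefore gives $T_j=(1+o(1))G^j$ for $j\le k$, uniformly on $\mathcal E$. Also $N_A-a(n-k+1)\ge nau$. So eventually, on $\mathcal E$,
$$Z\ge(1-o(1))(1+\delta)^{k-1}\sigma\lambda^{k/2}F(y,\theta,u)>x .$$

It remains to estimate $P(\mathcal E)$. If $t\to0$, then $N_A=m=0$ almost surely. If $t\ge t_0$, then $na\le m\le1+Cna\,h(u)\le CR=o(n)$. Stirling's formula gives
$$\begin{aligned}-\log P(N_A=m)&\le na\,h\Big(\frac m{na}-1\Big)+C\log(2m)+\frac{Cm^2}n\\&\le na\,h(u)+\log\Big(1+u+\frac1{na}\Big)+o(R).\end{aligned}$$
The second line uses $h'(u)=\log(1+u)$. The last logarithm is $O(\log(2+t))=o(R)$, because $1+u=e^z$ and $1/(na)=k\psi_k(t)/(\theta R)\le Ct^{2/k}$.

Given $N_A=m$, the variable $G$ is a sum of $n-m\sim n$ independent signs. Since $\lambda y^2\to\infty$ and $\lambda y^2=o(n)$, the classical moderate deviation estimate for the binomial law gives
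$$-\log P(\mathcal E\mid N_A=m)\sim(1+\delta)^2\lambda y^2/2 .$$
Since $na\,h(u)+\lambda y^2/2=\lambda K\sim R$, we obtain $-\log P(\mathcal E)\le((1+\delta)^2+o(1))R$. Let $\delta\to0$. ∎

### 6.2 The lower bound in Theorem 1

**A one-dimensional estimate.** Let $G$ be a sum of $N$ independent symmetric $\{0,\pm1\}$-valued variables, each of variance $a$. For integers $1\le q\le N$,
$$P\Big(G\ge\max\big\{q,\tfrac12\sqrt{qNa}\big\}\Big)\ge\frac12\Big(24\Big(1+\frac q{Na}\Big)\Big)^{-q}.\tag{19}$$
To prove this, form $q$ groups of $\lfloor N/q\rfloor$ variables. Each group sum $Y$ has variance $\beta\ge Na/(2q)$, and $EY^4\le\beta+3\beta^2$. The Paley–Zygmund inequality, symmetry and integrality give
$$P\big(Y\ge\max\{1,\sqrt{\beta/2}\}\big)\ge\frac1{8(3+1/\beta)}\ge\frac1{24(1+q/(Na))}.$$
The leftover variables have a nonnegative sum with probability at least $1/2$. This proves (19).

**The kernel.** Let $0<a\le1/k$ and $0<b\le1$ satisfy $ab^2\le\sigma^2$. Take disjoint sets $A_1,\dots,A_k$ with $\mu(A_1)=a$ and $\mu(A_j)=1/k$ for $j\ge2$. Let $\epsilon_j$ be a sign function on $A_j$, and put $f=b\,\epsilon_1\otimes\dots\otimes\epsilon_k$.

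This kernel is canonical, with $\|f\|_\infty\le1$ and $\|f\|_2\le\sigma$. Since the supports are disjoint,
$$Z=bn^{-k/2}\prod_jG_j,\qquad G_j=\sum_i\epsilon_j(\xi_i).$$

Choose $k$ disjoint groups of $N=\lfloor n/k\rfloor$ sample points. Write $G_j=G_j'+G_j''$, where $G_j'$ is the contribution of the $j$-th group. The $G_j'$ are independent. Conditionally on which sets contain the sample points, all $2k$ sums are independent and symmetric. So requiring every $G_j''$ to be nonnegative costs at most a factor $2^{-k}$.

By (19), for integers $1\le m,q\le N$, the inequality
$$Z\ge c_0\,b\,n^{-1/2}q^{(k-1)/2}\max\{m,\sqrt{mna}\}\tag{20}$$
holds with probability at least
$$\exp\Big(-Cq-Cm\log\Big(e+\frac m{na}\Big)\Big).\tag{21}$$
Here $c_0>0$ depends only on $k$.

**Choice of parameters.** Let $C_1$ be a large constant. Assume $\sigma\le x\le cn^{k/2}$, where $c$ is small in terms of $C_1$. Then both $(nx^2)^{1/(k+1)}$ and $xn^{1-k/2}$ are at most a small multiple of $n$.

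*Case $t\le1$.* Take $b=1$, $a=\sigma^2/k$ and $m=q=\lceil C_1(x/\sigma)^{2/k}\rceil$. We have
$$1\le(x/\sigma)^{2/k}=\lambda t^{2/k}\le\min\big\{\lambda,\ (nx^2)^{1/(k+1)},\ Cw^{2/(k+1)}\big\}.$$
Hence $q\le N$, the right side of (20) exceeds $x$, and (21) is at least $e^{-C\Lambda}$.

*Case $t>1$.* Take
$$q=\min\{\lceil w^{2/(k+1)}\rceil,N\},\qquad m_0=\frac{C_1\sqrt n\,x}{q^{(k-1)/2}},\qquad m=\lceil m_0\rceil,$$
$$b=\frac{m_0}m,\qquad a=\frac1k\min\Big\{\frac{\sigma^2}{b^2},1\Big\}.$$
Since $L\ge\log2$,
$$m_0\le C\bar p/L\le C\max\{(nx^2)^{1/(k+1)},\,xn^{1-k/2}\}\le C\lambda t .$$
In particular $m\le N$. The right side of (20) is at least $c_0C_1x>x$. Also $q\le1+\Lambda$.

If $m_0\ge1$, then $m\le2m_0$ and $m/(na)\le Ct$. So $m\log(e+m/(na))\le Cm_0L\le C\Lambda$.

If $m_0<1$, then $m=1$ and $1/(na)=k\max\{m_0^2/\lambda,1/n\}\le Cx^2/\sigma^2$.

In either situation (21) is at least $ce^{-C\Lambda}$. ∎

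## 7. Proof of Theorem 3

Let $g=g_k$ and $U=S_k(g)/(n)_k$. For every probability measure $\nu$,
$$\int f\,d(\nu-\mu)^{\otimes k}=\int g\,d\nu^{\otimes k}.$$
Both $n^{-k/2}Z$ and $U$ differ from this expression at $\nu=\mu_n$ by at most $C/n$, since tuples with a repeated index form a proportion $O(1/n)$ of all tuples. Hence $|n^{-k/2}Z-U|\le C/n$.

**Lower bound.** Suppose that $|\int g\,d\nu^{\otimes k}|>b+\varepsilon$. Put $Q=\nu^{\otimes n}$ and $\mathcal E=\{|Z|>bn^{k/2}\}$. We have $\operatorname{Var}_QU\le C/n$, so
$$Q(\mathcal E)\ge1-\frac C{n\varepsilon^2}\ge\frac1{1+\varepsilon}.$$
The data processing inequality gives $Q(\mathcal E)\log(1/P(\mathcal E))\le nH(\nu|\mu)+\log2$. Optimizing over $\nu$ proves the lower bound.

**Upper bound.** We use the conditioning argument known from correlation rounding [14] and from entropic finite de Finetti theorems [7].

Let $\mathcal E=\{Z>bn^{k/2}\}$ have probability $e^{-D}>0$, and put $Q=P(\cdot\mid\mathcal E)$. Let $\delta=c\varepsilon$ with $c$ small. Applying the same argument to $-f$, it suffices to show that
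$$D\le\frac{\delta^4n^2}{4k^2}\quad\text{implies}\quad D\ge(1-\varepsilon)nI_f(b-\varepsilon).$$

Let $\nu_j$ be the conditional law of $\xi_{j+1}$ given $\xi_1,\dots,\xi_j$ under $Q$, and put $a_j=E_QH(\nu_j|\mu)$. The chain rule gives $\sum_{j<n}a_j=D$. Since $Q$ is exchangeable,
$$a_i-a_j=E_QH(\nu_i|\nu_j)\ge0\qquad(i\ge j).$$
Hence $a_j\le D/(n-j)$. Telescoping over the multiples of $k$ in $[0,\delta n]$, we find $j\le\delta n$ with $a_{j+k}-a_j\le2kD/(\delta n^2)$.

Let $\tau$ be the conditional law of $(\xi_{j+1},\dots,\xi_{j+k})$ given $\xi_1,\dots,\xi_j$ under $Q$. By the chain rule,
$$E_QH(\tau|\nu_j^{\otimes k})=\sum_{i<k}(a_{j+i}-a_j)\le\frac{2k^2D}{\delta n^2}\le\frac{\delta^3}2 .$$
By Markov's inequality, the two events
$$H(\tau|\nu_j^{\otimes k})\le\delta^2\qquad\text{and}\qquad H(\nu_j|\mu)\le\frac D{(1-\delta)^2n}$$
have $Q$-probabilities at least $1-\delta/2$ and $\delta$ respectively. So they occur together with positive probability.

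The average of $g$ over distinct tuples from $\xi_{j+1},\dots,\xi_n$ differs from $U$ by at most $C\delta$. It therefore exceeds $b-C\delta$, $Q$-almost surely. By exchangeability, its conditional mean given $\xi_1,\dots,\xi_j$ is $\int g\,d\tau$. On the intersection of the two events, Pinsker's inequality now gives
$$\int g\,d\nu_j^{\otimes k}\ge b-C\delta>b-\varepsilon .$$
Thus $D\ge(1-\delta)^2nI_f(b-\varepsilon)$, as required.

Both bounds are uniform in $f$ and $\mu$. Taking suprema, then letting $n\to\infty$ and $\varepsilon\to0$, proves the last assertion of Theorem 3. ∎
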